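\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Zpbar}{\overline{\mathbb{Z}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Xbar}{\overline{X}}
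\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{A short construction of potentially crystalline lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gee, Herzig, Liu and Savitt: a
representation $\rbar:G_K\to\GL_n(\Fpbar)$ which is Fontaine--Laffaille, or
more generally peu ramifi\'ee, has potentially diagonalisable lifts of every
regular Hodge type, all crystalline over one extension of~$K$ that depends
only on~$n$. The lifts are built one extension class at a time. A single bound
on the exponent of an~$H^2$ shows both that each class lifts and that its lift
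is potentially crystalline.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime~$p$ and a finite extension~$K$ of~$\Qp$, with residue field~$k$ of
order~$q$. To apply an automorphy lifting theorem, one often needs to lift a
given representation $\rbar:G_K\to\GL_n(\Fpbar)$ to one which is potentially
diagonalisable in the sense of~\cite{BLGGT}, while keeping control of both the
Hodge--Tate weights and the inertial type.

Without such control, the existence of lifts is now well understood. After the
partial results of~\cite{Mul,GHLS}, Emerton and Gee used their moduli stacks
of $(\varphi,\Gamma)$-modules to give every~$\rbar$ a potentially
diagonalisable crystalline lift of some regular weight
\cite[Thm.~6.4.4]{EG}. Lifts subject to no $p$-adic Hodge theoretic condition
are also constructed in~\cite{BIP} and, by a short duality argument,
in~\cite{Luo}. We use none of these results. This note concerns the main
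theorem of Gee--Herzig--Liu--Savitt \cite[Thm.~A]{GHLS}, in which the weights
are prescribed and the type is bounded.

Write $K_d$ for the unramified extension of~$K$ of degree~$d$, choose a
uniformiser~$\varpi_K$ of~$K$, and put
\[K'=K_{n!}\bigl(\varpi_K^{1/(q^{n!}-1)}\bigr).\]
For $K/\Qp$ unramified, a \emph{Fontaine--Laffaille lift} means a crystalline
lift whose Hodge--Tate weights at each embedding
$\kappa:K\hookrightarrow\Qpbar$ lie in some interval
$[i_\kappa,i_\kappa+p-2]$.

\begin{ithm}\label{thmA}
\emph{(Cor.~\ref{cor:FL})} Let $K/\Qp$ be unramified, and let
$\rbar:G_K\to\GL_n(\Fpbar)$ have a Fontaine--Laffaille lift. Then in every
regular Hodge type, and in particular in Hodge type~$0$, there is a
potentially diagonalisable lift $r:G_K\to\GL_n(\Zpbar)$ of~$\rbar$ whose
restriction to~$G_{K'}$ is crystalline.
\end{ithm}

A few more lines give the general form of the theorem
\cite[Cor.~2.1.11]{GHLS}. The terminology is recalled in
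Section~\ref{sec:pr}.

\begin{ithm}\label{thmB}
\emph{(Cor.~\ref{cor:pr})} The same conclusion holds for any finite
extension~$K/\Qp$ and any peu ramifi\'ee $\rbar:G_K\to\GL_n(\Fpbar)$.
\end{ithm}

The idea can be seen when $K=\Qp$ and $n=2$. The delicate case is that of an
extension class $c\in H^1(G_K,\Fp(1))=K^\times/(K^\times)^p$ given by a unit.
We are handed a character $\chi:G_K\to\Zp^\times$ lifting~$\Fp(1)$, and must
lift~$c$ to the cohomology of an unramified twist of~$\chi$. Take $\pi^p=p$,
and twist by the unramified character sending Frobenius to~$1+\pi$. Since
$\Zp[\pi]/p=\Fp[t]/t^p$, the twisted character modulo~$p$ does not depend
on~$\chi$: it is the induction of~$\Fp(1)$ from the unramified extension of
degree~$p$. Units are norms from that extension, so $c$ lifts modulo~$\pi^p$.
On the other hand, the $H^2$ of the twisted character is killed by~$\pi$. An
approximate cocycle of this accuracy can therefore be corrected to a true one
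without changing it modulo~$\pi$.

The general case is hardly longer. For a module of rank~$d$ we take $\pi$ to
be an $e$-th root of a uniformiser, with $e>d$. After twisting, $H^2$ is
killed by a determinant which is a polynomial of degree~$d$ in~$\pi$ with unit
leading coefficient, and hence by~$\pi^{e-1}$. It is then enough to lift the
class modulo~$\pi^e$. This is a problem in characteristic~$p$, which for a
Fontaine--Laffaille module is solved by rescaling the Frobenius. Moreover,
since $H^2$ is torsion, a dimension count shows that the lifted extension is
potentially crystalline once the weights are in the right order.

For comparison, the proof in~\cite{GHLS} lifts a flag of Fontaine--Laffaille
modules to characteristic zero to obtain ``universally twisted lifts''
(Prop.~2.3.1 there), deduces through ``highly twisted lifts'' that $\rbar$ is
peu ramifi\'ee (Prop.~2.2.4), and then returns to characteristic zero
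(Thm.~2.1.8). The last two steps rest on an explicit computation of the image
of a connecting map (Prop.~2.1.9). The lifts are then shown to be potentially
semistable, and further twists are excluded to make them potentially
crystalline (Prop.~2.1.10). Here the bound on~$H^2$ takes the place of this
whole chain. We do not discuss the results that \cite{GHLS} obtains by global
methods.

\subsection{Debts to earlier work}
The induction along a composition series is the method of~\cite{Mul,GHLS}.
From~\cite{GHLS} we also take the lifts of irreducible representations
(Lemma~\ref{lem:irred}), the use of unramified twists with highly ramified
coefficients, and the idea of rescaling the Frobenius of a
Fontaine--Laffaille module, which is carried out there in characteristic zero,
building on \cite[Lem.~1.4.2]{BLGGT}. No result of~\cite{GHLS} is assumed.
Correcting an approximate cocycle when $H^2$ has small exponent is a familiar
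argument in the style of Hensel's lemma, and comparing the dimensions
of~$H^1_f$ and~$H^1$ is a standard use of~\cite{BK}. Luo~\cite{Luo} also
controls obstructions through the module structure of~$H^2$, but does so by
making it torsion-free.

\subsection{Notation and conventions}
Representations, cochains and cohomology are always continuous. We write $I_K$
for the inertia subgroup of~$G_K$, and fix a geometric Frobenius
element~$\Frob_K\in G_K$.

\subsubsection{Coefficients}
The letter~$\cO$ denotes the ring of integers of a finite extension of~$\Qp$
in~$\Qpbar$, with uniformiser~$\varpi$ and residue field~$\F$. Any finite
collection of representations over~$\Zpbar$ or~$\Fpbar$, and of maps between
them, is defined over some such~$\cO$ or~$\F$. For a unit~$a$ of a coefficient
ring, $\ur(a)$ is the unramified character with $\Frob_K\mapsto a$.

\subsubsection{Hodge--Tate weights}
We write $\HT_\kappa(V)$ for the multiset of Hodge--Tate weights of~$V$ at
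$\kappa:K\hookrightarrow\Qpbar$, the cyclotomic character having weight~$-1$.
To give a \emph{regular Hodge type} is to give a set of $n$ distinct weights
for each~$\kappa$. \emph{Hodge type~$0$} is the case where each set is
$\{0,\dots,n-1\}$.

\subsubsection{Galois cohomology}
We use Tate's local duality and Euler characteristic formula
\cite[Ch.~I, Cor.~2.3, Thm.~2.8]{Mil}. Passing to the limit from finite
modules, duality gives an $\cO$-linear isomorphism
\begin{equation}\label{eq:H2}
H^2(G_K,X)\cong X(-1)_{G_K}
\end{equation}
for any representation~$X$ on a finite free $\cO$-module. For a
$\Qp$-representation~$Y$, write $h^i(Y)=\dim_{\Qp}H^i(G_K,Y)$. Then
\begin{equation}\label{eq:euler}
h^1(Y)=h^0(Y)+h^2(Y)+[K:\Qp]\dim_{\Qp}Y.
\end{equation}
Let $H^1_f(G_K,Y)$ be the kernel of
$H^1(G_K,Y)\to H^1(G_K,B_{\cris}\otimes_{\Qp}Y)$. If $Y$ is de Rham, then by
\cite[Cor.~3.8.4]{BK} we have
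\begin{equation}\label{eq:BK}
\dim_{\Qp}H^1_f(G_K,Y)=h^0(Y)+\dim_{\Qp}D_{\dR}(Y)/\Fil^0D_{\dR}(Y).
\end{equation}

\subsubsection{Potential diagonalisability}\label{sec:pd}
All that we need about this notion is the following criterion
\cite[Lem.~1.4.3(1)]{BLGGT}. If the restriction of $r:G_K\to\GL_n(\Zpbar)$ to
an open subgroup is crystalline and preserves a full flag, then $r$ is
potentially diagonalisable.

\section{Construction of the lifts}

\subsection{Twistable extensions}
For $e\ge1$ put $A_e=\F[t]/t^e$. Given a finite-dimensional
representation~$\Xbar$ of~$G_K$ over~$\F$, set
\[\Xbar_e=(\Xbar\otimes_\F A_e)\otimes\ur(1+t),\]
so that $\Xbar_e/t\Xbar_e=\Xbar$.

\begin{defn}
A class in $H^1(G_K,\Xbar)$ is \emph{twistable} if it lifts to
$H^1(G_K,\Xbar_e)$ for every~$e$. An extension
$0\to\Ubar\to\Wbar\to\Vbar\to0$ is \emph{twistable} if its class in
$H^1(G_K,\Hom(\Vbar,\Ubar))$ is twistable. A filtration
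$0=\Ubar_0\subset\dots\subset\Ubar_\ell$ is \emph{twistable} if each~$\Ubar_i$
is a twistable extension of $\Ubar_i/\Ubar_{i-1}$ by~$\Ubar_{i-1}$.
\end{defn}

Thus $\Wbar$ is twistable when, for every~$e$, it is the reduction modulo~$t$
of an extension of $(\Vbar\otimes A_e)\otimes\ur(1+t)^{-1}$ by
$\Ubar\otimes A_e$. The condition is unaffected by twisting $\Wbar$ by a
character. It is also unaffected by enlarging~$\F$, so it makes sense
over~$\Fpbar$.

The following proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $X$ be a representation of~$G_K$ on a free $\cO$-module of rank~$d$.
Choose $e>d$ and $\pi$ with $\pi^e=\varpi$, and put
$X'=(X\otimes_\cO\cO[\pi])\otimes\ur(1+\pi)$. Then
\begin{enumerate}
\item $\pi^{e-1}$ kills $H^2(G_K,X')$, and
\item every twistable class in $H^1(G_K,X/\varpi X)$ lifts to $H^1(G_K,X')$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring~$\cO[\pi]$ is a discrete valuation ring with uniformiser~$\pi$.
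Sending $\pi$ to~$t$ identifies $\cO[\pi]/\pi^e$ with~$A_e$, and $X'/\pi^eX'$
with~$\Xbar_e$, where $\Xbar=X/\varpi X$.

(1) Let $\Phi\in\GL_d(\cO)$ be the matrix of~$\Frob_K$ on~$X(-1)$.
By~\eqref{eq:H2}, the module $H^2(G_K,X')$ is a quotient of the cokernel of
$(1+\pi)\Phi-1$, so it is killed by
\[\Delta=\det\bigl((1+\pi)\Phi-1\bigr).\]
The image of~$\Delta$ in~$A_e$ is given by a polynomial in~$t$ of degree
$d<e$, with leading coefficient $\det\overline{\Phi}\ne0$. So $\Delta$ is
nonzero modulo~$\pi^e$, that is, it divides~$\pi^{e-1}$.

(2) A twistable class~$c$ lifts to a cocycle with values in $X'/\pi^eX'$. Lift
this to a cochain $b:G_K\to X'$. Then $\partial b=\pi^ez$ for a
$2$-cocycle~$z$ with values in~$X'$. By~(1) we have $\pi^{e-1}z=\partial y$
for some cochain $y:G_K\to X'$. Now $b-\pi y$ is a cocycle lifting~$c$.
\end{proof}

\begin{thm}\label{thm:step}
Let $0\to\Ubar\to\Wbar\to\Vbar\to0$ be a twistable extension over~$\Fpbar$,
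and let $U$, $V$ be any lifts of $\Ubar$, $\Vbar$ to~$\Zpbar$. For infinitely
many unramified characters~$\psi$ with trivial reduction, the extension has a
lift
\[0\to U\to W\to V\otimes\psi\to0\]
with the following property. If $U$ and~$V$ are crystalline over a finite
extension~$L/K$, and $\max\HT_\kappa(U)<\min\HT_\kappa(V)$ for all~$\kappa$,
then $W$ is crystalline over~$L$.
\end{thm}

\begin{proof}
Choose~$\cO$ over which all the data are defined, and apply
Proposition~\ref{prop:key} to $X=\Hom_\cO(V,U)$. With $\psi=\ur(1+\pi)^{-1}$
we have $X'=\Hom(V\otimes\psi,U)$ over~$\cO[\pi]$, so part~(2) provides~$W$.
Different values of~$e$ give different characters~$\psi$.

Under the further hypotheses, $Y=X'[1/p]$ is de Rham with negative Hodge--Tate
weights, so $\Fil^0D_{\dR}(Y)=0$. By part~(1) we have $h^2(Y)=0$. Comparing
\eqref{eq:euler} with~\eqref{eq:BK} gives $H^1_f(G_K,Y)=H^1(G_K,Y)$. Hence the
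extension~$W$ splits $G_K$-equivariantly after tensoring with~$B_{\cris}$. As
$U$ and $V\otimes\psi$ are crystalline over~$L$, so is~$W$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that $\rbar:G_K\to\GL_n(\Fpbar)$ has a twistable composition series.
Then in every regular Hodge type, $\rbar$ has a potentially diagonalisable
lift which is crystalline over~$K'$.
\end{cor}

\begin{proof}
Let $\{\Ubar_i\}_{0\le i\le\ell}$ be the series, with graded pieces~$\Vbar_i$.
For each~$\kappa$, list the $n$ prescribed weights in increasing order, and
assign the first $\dim\Vbar_1$ of them to~$\Vbar_1$, the next $\dim\Vbar_2$
to~$\Vbar_2$, and so on. Lemma~\ref{lem:irred} below gives lifts~$V_i$ of
the~$\Vbar_i$ with these weights, each a direct sum of crystalline characters
over~$K'$.

Put $U_1=V_1$. Applying Theorem~\ref{thm:step} for $i=2,\dots,\ell$ in turn,
we lift~$\Ubar_i$ to an extension~$U_i$ of an unramified twist of~$V_i$
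by~$U_{i-1}$ which is crystalline over~$K'$. Then $r=U_\ell$ lifts~$\rbar$ and
has the prescribed weights. Its restriction to~$G_{K'}$ is crystalline and
preserves a full flag, so $r$ is potentially diagonalisable
by~\S\ref{sec:pd}.
\end{proof}

\begin{lem}\label{lem:irred}
Let $\Vbar$ be an irreducible representation of~$G_K$ over~$\Fpbar$ of
dimension $d\le n$, and for each~$\kappa$ let $S_\kappa$ be a set of $d$
integers. Then $\Vbar$ has a lift~$V$ with $\HT_\kappa(V)=S_\kappa$ for
all~$\kappa$, such that $V|_{G_{K'}}$ is a direct sum of crystalline
characters.
\end{lem}

\begin{proof}
Wild inertia acts trivially on~$\Vbar$, and tame inertia acts through
characters permuted by Frobenius, so as usual
$\Vbar\cong\Ind_{G_{K_d}}^{G_K}\overline{\eta}$ for a
character~$\overline{\eta}$. A suitable product of powers of the conjugates of
a Lubin--Tate character is a crystalline character~$\chi$ of~$G_{K_d}$ whose
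weights at the $d$ embeddings above each~$\kappa$ are the elements
of~$S_\kappa$. Let $\theta$ be the Teichm\"uller lift of
$\overline{\eta}\,\overline{\chi}^{-1}$. Then
$V=\Ind_{G_{K_d}}^{G_K}(\chi\theta)$ lifts~$\Vbar$. Its restriction
to~$G_{K_d}$ is the sum of the $G_K$-conjugates of~$\chi\theta$, so it has the
required weights. By local class field theory, each conjugate of~$\theta$ has
order dividing $q^d-1$ on inertia, and so becomes unramified over~$K'$.
\end{proof}

\subsection{The Fontaine--Laffaille case}
In this section $K/\Qp$ is unramified, and $\sigma$ is the $p$-th power map
on~$\kbar$. We need only Fontaine--Laffaille modules killed by~$p$. Let $\MF$
be the category of finite-dimensional $k$-vector spaces~$M$ with a filtration
$M=\Fil^0M\supset\dots\supset\Fil^{p-1}M=0$ and a $\sigma$-semilinear
bijection $\varphi:\gr M\to M$. It is abelian, and exactness can be checked on
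the underlying vector spaces. Put
\[T^*(M)=\Hom_{k,\Fil,\varphi}(M,A_{\cris}/p),\qquad
T(M)=\Hom_{\Fp}(T^*(M),\Fp).\]
The functor~$T$ from~$\MF$ to $\Fp[G_K]$-modules is exact and fully faithful.
Its essential image is stable under subquotients, and contains
$\Lambda/p\Lambda$ for every stable lattice~$\Lambda$ in a crystalline
representation with Hodge--Tate weights in $[0,p-2]$. These are results
of~\cite{FL}; see also \cite[\S3.1]{BM}, \cite[\S1.1.2]{DFG} and
\cite[\S1.4]{BLGGT}.

We recall why rescaling~$\varphi$ amounts to an unramified twist. Suppose that
$A=A_e$ acts on an object~$(M,\varphi)$, let $a\in1+t(k\otimes_{\Fp}A)$, and
let $\Nm(a)\in A^\times$ be its norm. Then there is an isomorphism, equal to
the identity modulo~$t$,
\begin{equation}\label{eq:twist}
T(M,a\varphi)\cong T(M,\varphi)\otimes\ur(\Nm(a)).
\end{equation}
Indeed, since $\sigma-1$ is surjective on~$\kbar$, successive approximation
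gives $\beta\in1+t(\kbar\otimes_{\Fp}A)$ with $\sigma(\beta)=a\beta$. As
$A_{\cris}/p$ is a $\kbar$-algebra, we may view elements of~$T^*(M)$ as
$\kbar$-linear maps on $\kbar\otimes_kM$. Then $f\mapsto f\circ\beta$ is an
$A$-linear bijection $T^*(M,\varphi)\to T^*(M,a\varphi)$. It twists the action
of~$G_K$ by the unramified character $g\mapsto g(\beta)/\beta\in A^\times$,
which sends arithmetic Frobenius to~$\Nm(a)$. Dualising
gives~\eqref{eq:twist}.

\begin{prop}\label{prop:FL}
If $\rbar$ has a Fontaine--Laffaille lift, then every filtration of~$\rbar$ by
subrepresentations is twistable.
\end{prop}

\begin{proof}
After twisting by a crystalline character, we may assume that the lift has
weights in $[0,p-2]$. Let $\Ubar\subset\Wbar$ be subrepresentations
of~$\rbar$, with quotient~$\Vbar$. Take $\cO$ so large that the lift and these
subrepresentations are defined over $\cO$ and~$\F$, and that $k$ embeds
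in~$\F$. By the properties of~$T$, the extension
$0\to\Ubar\to\Wbar\to\Vbar\to0$ and its $\F$-action come from an exact
sequence
\[0\to M'\to M\to M''\to0\]
of objects of~$\MF$ with $\F$-action. Since $k\otimes_{\Fp}\F$ is a product of
fields, we may write $M=M'\oplus C$ as a module over this ring.

Fix~$e$ and put $A=A_e$. The ring $k\otimes_{\Fp}A$ is a product of copies
of~$A$, and its element $a=((1+t)^{-1},1,\dots,1)$ has norm $(1+t)^{-1}$. Let
$\gamma$ be the automorphism of the module $M\otimes_\F A$ which is~$1$ on
$M'\otimes_\F A$ and is~$a$ on $C\otimes_\F A$. Keeping the filtrations and
replacing $\varphi$ by~$\gamma\varphi$, we obtain an exact sequence
\[0\to(M'\otimes_\F A,\varphi)\to(M\otimes_\F A,\gamma\varphi)
\to(M''\otimes_\F A,a\varphi)\to0\]
of objects of~$\MF$ with $A$-action, which reduces modulo~$t$ to the original
one. Apply~$T$. By exactness and~\eqref{eq:twist}, the result is an extension
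of $(\Vbar\otimes A)\otimes\ur(1+t)^{-1}$ by $\Ubar\otimes A$ which reduces
modulo~$t$ to~$\Wbar$.
\end{proof}

\begin{cor}\label{cor:FL}
Theorem~\ref{thmA} holds.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:main} to any composition series of~$\rbar$.
\end{proof}

\begin{rem}
The statement of \cite[Cor.~2.3.4]{GHLS} also allows \emph{unipotent} modules
with weights in $[0,p-1]$, that is, those with no nonzero quotient~$N$ such
that $\Fil^{p-1}N=N$. The same proof covers this case. The Fontaine--Laffaille
functor on such modules is again exact and fully faithful, with image stable
under subquotients \cite[\S1.1.2]{DFG}. The modules constructed above are
successive extensions of copies of $M'$, $M$ or~$M''$, so they remain
unipotent.
\end{rem}

\subsection{The peu ramifi\'ee case}\label{sec:pr}
Now let $K/\Qp$ be any finite extension, and write
$\Xbar^D=\Hom_\F(\Xbar,\F)(1)$. Call a class in $H^1(G_K,\Xbar)$
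\emph{peu ramifi\'ee} if it is orthogonal, under Tate duality, to the classes
in $H^1(G_K,\Xbar^D)$ that vanish on~$I_K$. Following
\cite[Defs.~2.1.2, 2.1.3]{GHLS}, we call $\rbar$ \emph{peu ramifi\'ee} if it
has a composition series~$\{\Ubar_i\}$ in which the class of each~$\Ubar_i$,
as an extension of $\Ubar_i/\Ubar_{i-1}$ by~$\Ubar_{i-1}$, is peu ramifi\'ee.

\begin{lem}\label{lem:pr}
A peu ramifi\'ee class is twistable.
\end{lem}

\begin{proof}
By Tate duality, the image of $H^1(G_K,\Xbar_e)\to H^1(G_K,\Xbar)$ is the
orthogonal complement of the kernel of
$H^1(G_K,\Xbar^D)\to H^1(G_K,(\Xbar_e)^D)$. The surjection $\Xbar_e\to\Xbar$
splits $I_K$-equivariantly, and hence so does the dual injection. Every class
in that kernel therefore vanishes on~$I_K$.
\end{proof}

\begin{cor}\label{cor:pr}
Theorem~\ref{thmB} holds.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:pr} with Corollary~\ref{cor:main}.
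\end{proof}

\begin{rem}
In Theorem~\ref{thm:step} the lifts $U$ and~$V$ are arbitrary, and $\Vbar$
need not be irreducible. Applying it repeatedly, together with
Lemma~\ref{lem:pr}, thus also proves the results on lifts with prescribed
diagonal blocks in \cite[Thm.~2.1.8, Prop.~2.1.10]{GHLS}, including the
assertion that infinitely many twists are available at each stage.
\end{rem}

\end{document}
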